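\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Es}{\mathrm{E}_{\mathrm{sep}}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\fA}{\mathfrak A}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{On QWEP $C^*$-algebras and the rigidity of $E$-theory}
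\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $E$-theory category of separable $C^*$-algebras is not rigid, answering a question of Bunke and D\"unzinger. The same obstruction shows that the full $C^*$-algebra of an infinite torsion-free hyperbolic group with property (T) is not $KK$-equivalent, or even $E$-equivalent, to any separable QWEP $C^*$-algebra.
\end{abstract}
\maketitle

\section{Introduction}

Approximate $^*$-homomorphisms underlie both Blackadar's shape theory \cite{Bla85} and the $E$-theory of Connes and Higson \cite{CH,GHT}.
Bunke and D\"unzinger \cite{BD} used the first theory to prove a structure theorem for the second: the stable $\infty$-category $\Es$ representing $E$-theory is compactly assembled, so each object is a sequential colimit along compact morphisms.
They ask whether $\Es$, with the maximal tensor product, is \emph{rigid} \cite[Section 1.3]{BD}.
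This would mean that every compact morphism is of trace class, and would give every separable $C^*$-algebra an approximate Spanier--Whitehead dual (see Section~\ref{sec:Prelim} for the definitions).

There was evidence on both sides.
The bootstrap class is rigid, and so is the algebraic counterpart of $E$-theory, the category of localizing motives \cite{Efimov}.
On the other hand, Skandalis \cite{Sk} found reduced group $C^*$-algebras which are not $KK$-equivalent to nuclear ones, and Bunke and D\"unzinger show that $KK$-theory is not rigid for either the minimal or the maximal tensor product.
To our knowledge, the question for $E$-theory has remained open. We answer it in the negative.

\begin{thm}[{see Theorem~\ref{thm:Main}}]
There is a $^*$-homomorphism between separable $C^*$-algebras whose class in $\Es$ is compact but not of trace class. In particular, $\Es$ is not rigid.
\end{thm}

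It follows that equivariant $E$-theory is not rigid for any countable group (Corollary~\ref{cor:Equivariant}).
The obstruction is a failure of Kirchberg's QWEP conjecture which can be seen in $K$-theory.

\begin{thm}[{see Theorem~\ref{thm:Projection}}]\label{thm:IntroProjection}
Let $\Gamma$ be an infinite torsion-free hyperbolic group with property (T). There are a separable unital $C^*$-algebra $D$ and a projection $q\in C^*(\Gamma)\otimes_{\max}D$ such that:
\begin{enumerate}
\item $(\varphi\otimes\id_D)(q)=0$ in $B\otimes_{\max}D$, for every QWEP $C^*$-algebra $B$ and every $^*$-homomorphism $\varphi:C^*(\Gamma)\to B$.
\item $[q]$ has infinite order in $K_0(C^*(\Gamma)\otimes_{\max}D)$.
\end{enumerate}
\end{thm}

We deduce that $C^*(\Gamma)$ is not $E$-equivalent to a separable QWEP $C^*$-algebra (Corollary~\ref{cor:NotQWEP}).
The earlier examples do not give this. Those of Skandalis are themselves QWEP, and $C^*(\mathbb F_2)$, which fails to be QWEP by \cite{JNVWY,Kir}, is $KK$-equivalent to a commutative $C^*$-algebra.

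To reach a compact morphism, the vanishing in (i) has to be moved to a finite stage of a shape system, and this stage must not depend on $B$.
Here we follow the method by which Oyetunbi and Tikuisis \cite[Theorem 3.1]{OT}, building on \cite{Bla16}, show that $\ell$-openness is automatically uniform.
Counterexamples to uniformity are collected in a product $\prod_nB_n$, and the qualitative hypothesis is applied after dividing out null sequences.

The projection $q$ is a Kazhdan projection.
We construct it by placing a non-embeddable tracial algebra \cite{JNVWY} inside a wreath-like product \cite{CIOS}, as Chifan, Drimbe, and Ioana do in \cite{CDI}.
Its class is detected by Skandalis's strategy.
The main work is a form of the Akemann--Ostrand property for wreath-like products with an arbitrary tracial base (Proposition~\ref{prop:Compact}).

\section{Preliminaries}\label{sec:Prelim}

An unadorned $\otimes$ between $C^*$-algebras is the maximal tensor product, and $\cK$ denotes the compact operators on $\ell^2$.
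The asymptotic algebra of $B$ is $\fA B\coloneqq C_b([1,\infty),B)/C_0([1,\infty),B)$.

A $C^*$-algebra is \emph{QWEP} if it is a quotient of one with Lance's weak expectation property.
We use the following facts from \cite{Kir}; see also \cite[Proposition 4.1]{Oz04}.
Nuclear $C^*$-algebras are QWEP.
The class is closed under quotients, $\ell^\infty$-products, tensoring with nuclear $C^*$-algebras, and passing to the range of a conditional expectation (in particular, to corners).
Moreover, $B$ is QWEP if and only if $B^{**}$ is, so the class is also closed under extensions.
By the negative solution of the Connes embedding problem \cite{JNVWY}, together with \cite{Kir}, there is a II$_1$ factor which is not QWEP.
By a \emph{tracial QWEP algebra} we mean a non-zero QWEP von Neumann algebra with a faithful normal tracial state.

The objects of $\Es$ are separable $C^*$-algebras, and its homotopy category is classical $E$-theory.
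Write $A'\coloneqq C_0(\mathbb R)\otimes\cK\otimes A$. Each $\alpha\in E(A,B)$ is represented by a $^*$-homomorphism $\varphi:A'\to\fA B'$, and then $\alpha\otimes\id_D$ is represented by
\begin{equation}\label{eq:Tensor}
A'\otimes D\xrightarrow{\ \varphi\otimes\id_D\ }(\fA B')\otimes D\longrightarrow\fA(B'\otimes D);
\end{equation}
see \cite{CH,GHT}.

\begin{defn}
A morphism $f:A\to B$ in $\Es$ is \emph{of trace class} if there are an object $Z$ and morphisms $\coev:\mathbb C\to B\otimes Z$ and $\ev:Z\otimes A\to\mathbb C$ such that
\begin{equation}\label{eq:TraceClass}
f=(\id_B\otimes\ev)\circ(\coev\otimes\id_A).
\end{equation}
\end{defn}

The same definition applies in any symmetric monoidal category.
A dualizable, presentably symmetric monoidal stable $\infty$-category is rigid precisely when its unit is compact and all its compact morphisms are of trace class; see \cite{Ramzi}.
Rigidity of $\Es$ refers to its presentable enlargement $\mathrm{Ind}_{\aleph_1}(\Es)$.
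Allowing $Z$ to lie in this larger category changes nothing.
Indeed, such a $Z$ is a filtered colimit of separable objects $Z_i$, and $\coev$ factors through some $B\otimes Z_i$ because $\mathbb C$ is compact.

By a compact morphism we mean a strongly compact one, which is the most restrictive of the notions in \cite{BD}.
We only need the following supply of them.

\begin{thm}[{\cite[Theorem 1.10 and Proposition 1.12]{BD}}]\label{thm:BD}
Let $A$ be of the form $C_0(\mathbb R^2)\otimes\cK\otimes A_0$, with $A_0$ separable. Then $A$ is the limit of an inductive sequence $(A_n)_{n\geq1}$ of separable $C^*$-algebras such that each canonical map $A_n\to A$ is compact in $\Es$.
\end{thm}

If $\Gamma$ has property (T), then $C^*(\Gamma)$ contains the \emph{Kazhdan projection}, which acts in every unitary representation as the projection onto the invariant vectors.
We also need three results on hyperbolic groups.

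\begin{thm}[{\cite{Osin,GM} for (i); \cite{Sun} for (ii)}]\label{thm:Filling}
Let $\Gamma$ be hyperbolic relative to a subgroup $H$. There is a finite subset of $H\setminus\{1\}$ such that the following hold for every normal subgroup $N$ of $H$ disjoint from it.
\begin{enumerate}
\item $H/N$ embeds in $\Gamma/\ncl N$, which is hyperbolic relative to $H/N$.
\item $\ncl N$ is the free product of the groups $tNt^{-1}$, where $t$ runs over a suitable set of representatives of $\Gamma/H\ncl N$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Chapters 5 and 15]{BO}}]\label{thm:Biexact}
Let $G$ be a hyperbolic group, acting on $\ell^\infty(G)$ and $\Prob(G)$ by left translation.
\begin{enumerate}
\item For each finite set $\mathcal F\subset G$ and each $\epsilon>0$, there is a finitely supported family $(a_t)_{t\in G}$ in $\ell^\infty(G)_+$ with $\sum_ta_t=1$ and $\|\sum_t|sa_t-a_{st}|\,\|<\epsilon$ for all $s\in\mathcal F$.
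\item There is a map $\mu:G\to\Prob(G)$ such that $\|\mu(sgt)-s\mu(g)\|_1\to0$ as $g\to\infty$, for all $s,t\in G$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite{Laf}}]\label{thm:Lafforgue}
A hyperbolic group $G$ satisfies the Baum--Connes conjecture with coefficients. In particular, $K_*(B\rtimes G)\to K_*(B\rtimes_rG)$ is surjective for every separable $G$-$C^*$-algebra $B$.
\end{thm}

The second sentence follows from the first because the assembly map factors through the $K$-theory of the full crossed product.

\section{Properties of the QWEP kernel}

In this section, $D$ is a fixed separable unital $C^*$-algebra.

\begin{defn}
For a $C^*$-algebra $A$ and $c\in A\otimes D$, set
\begin{equation}
\|c\|_Q\coloneqq\sup_\varphi\|(\varphi\otimes\id_D)(c)\|,
\end{equation}
where $\varphi$ ranges over the $^*$-homomorphisms from $A$ to QWEP $C^*$-algebras.
The \emph{QWEP kernel} is the ideal $I_D(A)\coloneqq\{c\in A\otimes D:\|c\|_Q=0\}$, and $\iota_A:I_D(A)\to A\otimes D$ denotes its inclusion.
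\end{defn}

Since $\|\cdot\|_Q$ is a $C^*$-seminorm, $\|c\|_Q$ is the distance from $c$ to $I_D(A)$.
Every $^*$-homomorphism $A_1\to A_2$ induces a map $I_D(A_1)\to I_D(A_2)$.

The first result says that an estimate valid for an inductive limit already holds, up to $\epsilon$, at a single finite stage and for all QWEP targets at once.
Its proof adapts the product argument of \cite{OT}.

\begin{thm}[{cf.\ \cite[Theorem 3.1]{OT}}]\label{thm:Uniform}
Let $A=\varinjlim A_n$, let $c_m\in A_m\otimes D$, and write $c_n\in A_n\otimes D$ and $c\in A\otimes D$ for its images.
For every $\epsilon>0$ there is $n\geq m$ such that
\begin{equation}
\|(\varphi\otimes\id_D)(c_n)\|\leq\|c\|_Q+\epsilon
\end{equation}
for every QWEP $C^*$-algebra $B$ and every $^*$-homomorphism $\varphi:A_n\to B$.
\end{thm}

\begin{proof}
If not, then for each $n\geq m$ there are a QWEP $C^*$-algebra $B_n$ and a $^*$-homomorphism $\varphi_n:A_n\to B_n$ with $\|(\varphi_n\otimes\id_D)(c_n)\|>\|c\|_Q+\epsilon$.
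The algebra $B\coloneqq\prod_nB_n/\bigoplus_nB_n$ is QWEP.
For each $l$, the composites $A_l\to A_n\to B_n$, for large $n$, define a $^*$-homomorphism $A_l\to B$.
These are compatible, so they induce $\varphi:A\to B$.

The canonical $^*$-homomorphism
\begin{equation}
B\otimes D\to\prod_n(B_n\otimes D)\Big/\bigoplus_n(B_n\otimes D)
\end{equation}
takes $(\varphi\otimes\id_D)(c)$ to the class of $((\varphi_n\otimes\id_D)(c_n))_n$.
This is clear when $c_m$ is an elementary tensor, and follows in general by linearity and continuity.
Hence $\|(\varphi\otimes\id_D)(c)\|\geq\|c\|_Q+\epsilon$, which contradicts the definition of $\|c\|_Q$.
\end{proof}

\begin{cor}\label{cor:Continuous}
If $A=\varinjlim A_n$, then $I_D(A)=\varinjlim I_D(A_n)$.
\end{cor}

\begin{proof}
Since $A\otimes D=\varinjlim(A_n\otimes D)$, the algebra $\varinjlim I_D(A_n)$ is a closed subalgebra of $I_D(A)$.
Given $z\in I_D(A)$ and $\epsilon>0$, choose $c_m\in A_m\otimes D$ whose image $c$ satisfies $\|c-z\|<\epsilon$.
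Then $\|c\|_Q<\epsilon$, so $\|c_n\|_Q<2\epsilon$ for some $n$ by Theorem~\ref{thm:Uniform}.
Thus $z$ is within $3\epsilon$ of the image of $I_D(A_n)$.
\end{proof}

The object $Z$ in \eqref{eq:TraceClass} is arbitrary, so we need the QWEP kernel to tolerate an extra tensor factor.

\begin{lem}\label{lem:ExtraFactor}
Let $A$ and $Z$ be $C^*$-algebras. If $z\in Z$ and $c\in I_D(A)$, then $z\otimes c\in I_D(Z\otimes A)$.
\end{lem}

\begin{proof}
Let $\varphi:Z\otimes A\to B$ with $B$ QWEP.
There are commuting $^*$-homomorphisms $\varphi_Z:Z\to B^{**}$ and $\varphi_A:A\to B^{**}$ whose product is $\varphi$.
As $B^{**}$ is QWEP, we have
\begin{equation}
(\varphi\otimes\id_D)(z\otimes c)=(\varphi_Z(z)\otimes1)\,(\varphi_A\otimes\id_D)(c)=0
\end{equation}
in $B^{**}\otimes D$.
The map $B\otimes D\to B^{**}\otimes D$ is injective, since representations of $B$ extend normally to $B^{**}$.
So this element is zero in $B\otimes D$.
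\end{proof}

\begin{prop}\label{prop:Kill}
Let $A$, $B$, and $Z$ be separable $C^*$-algebras, with $B$ QWEP, and let $\alpha\in E(Z\otimes A,B)$. Then
\begin{equation}
(\alpha\otimes\id_D)\circ(\id_Z\otimes\iota_A)=0\quad\text{in }E(Z\otimes I_D(A),B\otimes D).
\end{equation}
\end{prop}

\begin{proof}
Represent $\alpha$ by $\varphi:Z'\otimes A\to\fA B'$, in the notation of Section~\ref{sec:Prelim}.
Restriction to the integers gives an extension
\begin{equation}
0\to\prod_{n\geq1}C_0((n,n+1),B')\to C_b([1,\infty),B')\to\prod_{n\geq1}B'\to0.
\end{equation}
Both ends are QWEP, and therefore so is $\fA B'$.
By Lemma~\ref{lem:ExtraFactor}, $\varphi\otimes\id_D$ vanishes on the image of $Z'\otimes I_D(A)$.
By \eqref{eq:Tensor}, the class in question is represented by the zero map.
\end{proof}

\begin{cor}\label{cor:TraceClass}
If $f:A\to B$ is of trace class in $\Es$, then $(f\otimes\id_D)\circ\iota_A=0$.
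\end{cor}

\begin{proof}
By \eqref{eq:TraceClass},
\begin{equation}
(f\otimes\id_D)\circ\iota_A=\big(\id_B\otimes[(\ev\otimes\id_D)\circ(\id_Z\otimes\iota_A)]\big)\circ(\coev\otimes\id_{I_D(A)}).
\end{equation}
The term in square brackets vanishes by Proposition~\ref{prop:Kill}, since the target $\mathbb C$ of $\ev$ is QWEP.
\end{proof}

\begin{ex}
The algebra $A=C^*(\mathbb F_2)$ is $E$-equivalent to a commutative $C^*$-algebra.
Proposition~\ref{prop:Kill}, with $Z=\mathbb C$, shows that $\iota_A$ is zero in $E$-theory for every $D$, although $A$ is not QWEP.
\end{ex}

\section{Kazhdan projections in the QWEP kernel}

In this section, $\Gamma$ is an infinite torsion-free hyperbolic group with property (T), such as a torsion-free cocompact lattice in $\mathrm{Sp}(2,1)$.
We construct an algebra $D$ for which $\iota_{C^*(\Gamma)}$ is non-zero on $K_0$.
The starting point is another use of the product argument.

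\begin{lem}\label{lem:Q}
There is a $C^*$-algebra $Q$, generated by finitely many unitaries and having a tracial state $\tau$, which admits no unital $^*$-homomorphism to a tracial QWEP algebra.
\end{lem}

\begin{proof}
Let $M$ be a II$_1$ factor which is not QWEP.
Suppose that for each non-empty finite set $\mathcal F$ of unitaries in $M$ there is a unital $^*$-homomorphism from $C^*(\mathcal F)$ to a tracial QWEP algebra $M_{\mathcal F}$.
The tracial ultraproduct $\widetilde M$ of the $M_{\mathcal F}$ along a cofinal ultrafilter is QWEP, being a quotient of $\prod_{\mathcal F}M_{\mathcal F}$.
The given maps induce a unital $^*$-homomorphism $M\to\widetilde M$.
It preserves the trace, as $M$ has only one tracial state.
It therefore identifies $M$ with a von Neumann subalgebra of $\widetilde M$, which is the range of a conditional expectation.
Thus $M$ is QWEP, a contradiction.
\end{proof}

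The next lemma is the construction of wreath-like products from \cite{CIOS}. We give the short derivation of the form that we use.

\begin{lem}[{cf.\ \cite{CIOS}}]\label{lem:Wreath}
Let $k\in\mathbb N$. There are a quotient $W$ of $\Gamma$, a surjection $\kappa:W\to G$ onto an infinite hyperbolic group, and a finite subgroup $S\leq G$ with the following properties, where $X\coloneqq G/S$ has base point $o$.
\begin{enumerate}
\item $\ker\kappa$ is a direct sum $\bigoplus_{x\in X}N_x$, and $wN_xw^{-1}=N_{\kappa(w)x}$ for all $w\in W$.
\item $N_o$ is a free group of finite rank at least $k$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite{Kap}, $\Gamma$ has a malnormal quasiconvex subgroup $H\cong\mathbb F_2$, and $\Gamma$ is hyperbolic relative to $H$ by \cite[Theorem 7.11]{Bow}.
As $H$ is residually finite, it has a normal subgroup $N$ of finite index at least $k$ to which Theorem~\ref{thm:Filling} applies.
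Then $N$ is free of finite rank at least $k$.
Set $G\coloneqq\Gamma/\ncl N$ and $S\coloneqq H/N$.
Since $S$ is finite, $G$ is hyperbolic.
The group $\ncl N$ is free and non-trivial, so it has infinite index by property (T). Hence $G$ is infinite.

Write $\ncl N$ as the free product of the groups $t_xNt_x^{-1}$, $x\in X$, and let $L$ be the kernel of the map from this free product onto the direct sum.
Let $\gamma\in\Gamma$ have image $g\in G$.
Then $\gamma t_x\in\ncl N\,t_{gx}H$, so conjugation by $\gamma$ takes the $x$-th free factor to an $\ncl N$-conjugate of the $gx$-th one.
Since $L$ is normally generated in $\ncl N$ by the commutators between distinct factors, it follows that $L$ is normal in $\Gamma$.
The group $W\coloneqq\Gamma/L$ satisfies (i) and (ii).
\end{proof}

We now define $D$ and $q$.
Take $(Q,\tau)$ from Lemma~\ref{lem:Q}, and apply Lemma~\ref{lem:Wreath} with $k$ equal to the number of unitary generators of $Q$.
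There is then a surjective $^*$-homomorphism $\sigma:C^*(N_o)\to Q$.
Choose a lift $w_s\in W$ of each $s\in S$, and set
\begin{equation}\label{eq:Tau}
\sigma_s\coloneqq\sigma\circ\mathrm{Ad}\,w_s,\qquad\tau_o\coloneqq\frac1{|S|}\sum_{s\in S}\tau\circ\sigma_s.
\end{equation}
Because $\ker\kappa$ acts on $N_o$ by inner automorphisms, the trace $\tau_o$ is invariant under $\kappa^{-1}(S)$.
Hence $\tau_{\kappa(w)o}(wnw^{-1})\coloneqq\tau_o(n)$ gives a well-defined trace $\tau_x$ on each $N_x$.
Let $\chi:W\to\mathbb C$ be the product of the $\tau_x$ on $\ker\kappa$, and zero elsewhere.
It is positive definite and conjugation invariant.

Let $\cH$ be the GNS space of $\chi$, densely spanned by vectors $\widehat y$ for $y\in W$.
The group $W\times W$ acts on it by
\begin{equation}
\pi(v,w)\widehat y=\pi_l(v)\pi_r(w)\widehat y\coloneqq\widehat{vyw^{-1}}.
\end{equation}
We also regard $\pi_l$, $\pi_r$, and $\kappa$ as defined on $\Gamma$. Set
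\begin{equation}
D\coloneqq C^*(\pi_r(\Gamma)),\qquad C\coloneqq C^*(\Gamma)\otimes D,
\end{equation}
and write $\pi:C\to\cB(\cH)$ for the representation $\gamma\otimes d\mapsto\pi_l(\gamma)d$.
Let $q\in C$ be the image of the Kazhdan projection under $\gamma\mapsto\gamma\otimes\pi_r(\gamma)$.
The vector $\widehat1$ is fixed by the diagonal of $W\times W$, so $\pi(q)\neq0$.

\begin{prop}\label{prop:InKernel}
The projection $q$ belongs to $I_D(C^*(\Gamma))$.
\end{prop}

\begin{proof}
Suppose that $B$ is QWEP and that $\varphi:C^*(\Gamma)\to B$ satisfies $(\varphi\otimes\id_D)(q)\neq0$.
Passing to a corner, we may assume that $\varphi$ is unital.
Represent $B\otimes D$ faithfully on a Hilbert space, and take a unit vector $\zeta$ in the range of $(\varphi\otimes\id_D)(q)$. Then
\begin{equation}\label{eq:Mirror}
(\varphi(\gamma)\otimes1)\zeta=(1\otimes\pi_r(\gamma^{-1}))\zeta\quad\text{for all }\gamma\in\Gamma.
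\end{equation}
Consequently, the state $\psi(b)\coloneqq\langle(b\otimes1)\zeta,\zeta\rangle$ on $B$ is invariant under each $\mathrm{Ad}\,\varphi(\gamma)$.

Extend $\psi$ normally to $B^{**}$ and let $e$ be its support, which commutes with $\varphi(\Gamma)$.
Let $M$ be the centralizer of $\psi$ in $eB^{**}e$.
It is the range of a conditional expectation by Takesaki's theorem, so $(M,\psi)$ is a tracial QWEP algebra.
Moreover, $\theta\coloneqq e\varphi(\cdot)$ is a unital $^*$-homomorphism from $C^*(\Gamma)$ to $M$.

Let $\mathcal J$ be the antiunitary $\widehat y\mapsto\widehat{y^{-1}}$ on $\cH$, so that $\mathcal J\pi_l(\gamma)^*\mathcal J=\pi_r(\gamma^{-1})$. By \eqref{eq:Mirror},
\begin{equation}
\psi(\theta(a))=\langle(1\otimes\mathcal J\pi_l(a)^*\mathcal J)\zeta,\zeta\rangle\quad\text{for all }a\in C^*(\Gamma).
\end{equation}
Since $\psi$ is faithful on $M$, the map $\theta$ factors through $C^*(\pi_l(W))$.
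Restricting to $N_o$ gives a unital $^*$-homomorphism $\theta_o:C^*(N_o)\to M$.
If $a\in\bigcap_s\ker\sigma_s$, then $\chi(a^*a)=0$ by \eqref{eq:Tau}, so $\pi_l(a)=0$ and $\theta_o(a)=0$.

Let $e_s$ be the support of the ideal $\theta_o(\ker\sigma_s)$, a central projection in $\theta_o(C^*(N_o))''$.
The product of these ideals is zero, so $\prod_se_s=0$, and $e_s\neq1$ for some $s$.
Then $(1-e_s)\theta_o$ induces a unital $^*$-homomorphism from $C^*(N_o)/\ker\sigma_s\cong Q$ to the tracial QWEP algebra $(1-e_s)M(1-e_s)$.
This contradicts the choice of $Q$.
\end{proof}

It remains to detect the class of $q$.
Let $\Lambda$ be a subgroup of $W\times W$ and let $u$ be a unitary representation of $\Lambda$ on $\cV$.
A \emph{covariant mean} for $u$ is a unital positive map $\Theta:\ell^\infty(G)\to\cB(\cV)$ whose values commute with each other and which satisfies
\begin{equation}\label{eq:Covariant}
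u(v,w)\Theta(f)u(v,w)^*=\Theta(\kappa(v)f)\quad\text{for all }(v,w)\in\Lambda.
\end{equation}
A direct sum of covariant means is a covariant mean.

The weights in Step 2 of the next proof are those used by Ozawa for wreath products \cite{Oz06}; see also \cite[Section 15.3]{BO}.
Step 3 is what lets us work modulo the compact operators when the base is infinite-dimensional.

\begin{lem}\label{lem:Mean}
Let $\varpi:\cB(\cH)\to\cB(\cV)$ be a unital representation which vanishes on $\cK(\cH)$. Then the representation $u\coloneqq\varpi\circ\pi$ of $W\times W$ has a covariant mean.
\end{lem}

\begin{proof}
For $g\in G$, let $\cH_g$ be the closed span of $\{\widehat y:\kappa(y)=g\}$, and let $P_g$ be the projection onto it.
Then $\cH=\bigoplus_g\cH_g$ and
\begin{equation}
\pi(v,w)P_g\pi(v,w)^*=P_{\kappa(v)g\kappa(w)^{-1}}.
\end{equation}
So the strong sum $p\coloneqq\sum_g\varpi(P_g)$ commutes with $u$.

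\emph{Step 1: the subspace $(1-p)\cV$.}
With $\mu$ as in Theorem~\ref{thm:Biexact}(ii), set
\begin{equation}
\Theta(f)\coloneqq\varpi\Big(\sum_g\langle\mu(g),f\rangle P_g\Big)(1-p).
\end{equation}
For $h\in c_0(G)$ we have $\varpi(\sum_gh(g)P_g)(1-p)=0$.
The asymptotic equivariance of $\mu$ therefore gives \eqref{eq:Covariant}.

Next we consider $\cV_1\coloneqq\varpi(P_1)\cV$, which is invariant under $\Lambda_1\coloneqq\{(v,w):\kappa(v)=\kappa(w)\}$.
In Steps 2 and 3 we view $\varpi$ as a unital representation of $\cB(\cH_1)$ on $\cV_1$.
We have
\begin{equation}
\cH_1=\bigotimes_{x\in X}(\cL_x,\Omega_x),
\end{equation}
where $\cL_x$ is the GNS space of $\tau_x$ and $\Omega_x$ is its cyclic vector.
We let $\cB(\cL_x)$ act on $\cH_1$ through the $x$-th tensor factor.

The group $\Lambda_1$ is generated by the elements $(n,1)$ with $n\in N_x$, $x\in X$, and the elements $(w,w)$.
The former act by operators in $\cB(\cL_x)$.
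The latter act by tensor products of unitaries $\cL_x\to\cL_{\kappa(w)x}$ taking $\Omega_x$ to $\Omega_{\kappa(w)x}$.
Averaging over cosets of $S$ is an equivariant unital positive map $\ell^\infty(G)\to\ell^\infty(X)$, so it suffices to define our means on $\ell^\infty(X)$.

Let $\Fin(X)$ be the set of finite subsets of $X$.
For $F\in\Fin(X)$, let $E_F$ be the projection of $\cH_1$ onto
\begin{equation}
\bigotimes_{x\in F}(\cL_x\ominus\mathbb C\Omega_x)\otimes\bigotimes_{x\notin F}\mathbb C\Omega_x,
\end{equation}
so that $\sum_FE_F=1$.
Set $R_F\coloneqq\sum_{F'\subseteq F}E_{F'}$ and $r\coloneqq\sup_F\varpi(R_F)$.
The projection $R_F$ commutes with $\cB(\cL_x)$ when $x\in F$, and $(w,w)$ conjugates $E_F$ to $E_{\kappa(w)F}$.
Hence $r$ commutes with $u(\Lambda_1)$ and with each $\varpi(\cB(\cL_x))$.

\emph{Step 2: the subspace $(1-r)\cV_1$.}
Fix a word length $\ell$ on $G$, and put $|x|\coloneqq1+\min_{g\in x}\ell(g)$ for $x\in X$.
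For non-empty $F\in\Fin(X)$, define
\begin{equation}
m(F)\coloneqq\sum_{x\in F}|x|,\qquad\nu(F)\coloneqq\frac1{m(F)}\sum_{x\in F}|x|\delta_x\in\Prob(X),
\end{equation}
and let $\nu(\emptyset)\coloneqq\delta_o$.

Suppose that $m(F)\leq R\cdot\#F$. Then at least half of $F$ lies in the finite set $\{x:|x|\leq2R\}$.
This bounds $\#F$, and hence $m(F)$, so there are only finitely many such $F$.
Thus $m(F)/\#F\to\infty$ as $F\to\infty$ in $\Fin(X)$.
For $g\in G$, $x\in X$, and $F\not\subseteq\{x\}$, we have
\begin{equation}\label{eq:Weights}
\|\nu(gF)-g\nu(F)\|_1\leq\frac{2\ell(g)\,\#F}{m(F)},\qquad
\|\nu(F)-\nu(F\setminus\{x\})\|_1\leq\frac{2|x|}{m(F)},
\end{equation}
and both bounds tend to zero as $F\to\infty$.

For $f\in\ell^\infty(X)$, set
\begin{equation}
\Theta(f)\coloneqq\varpi\Big(\sum_F\langle\nu(F),f\rangle E_F\Big)(1-r).
\end{equation}
Changing the coefficients by a function in $c_0(\Fin(X))$ does not change this operator.
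The first estimate in \eqref{eq:Weights} therefore gives \eqref{eq:Covariant} for the elements $(w,w)$.
By the second, we may replace $\nu(F)$ by $\nu(F\setminus\{x\})$, after which the sum commutes with $\cB(\cL_x)$.
This gives \eqref{eq:Covariant} for the elements $(n,1)$.

\emph{Step 3: the subspace $r\cV_1$.}
Let $e_x$ be the projection onto the closed span of $\varpi(\cK(\cL_x))\cV_1$.
The $e_x$ commute with each other, with $r$, and with every $\varpi(\cB(\cL_y))$.
Also, $u(w,w)$ conjugates $e_x$ to $e_{\kappa(w)x}$.
Define pairwise orthogonal projections
\begin{equation}
z_F\coloneqq r\prod_{x\in F}(1-e_x)\prod_{x\notin F}e_x,\qquad F\in\Fin(X).
\end{equation}
If $x\notin F$, then $R_F$ is dominated by the rank-one projection in $\cK(\cL_x)$ onto $\Omega_x$, and so $\varpi(R_F)\leq e_x$.
Thus $\varpi(R_F)\leq\sum_{F'\subseteq F}z_{F'}$, which shows that $\sum_Fz_F=r$.

If $k_x\in\cK(\cL_x)$ for $x\in F$, then $R_F\prod_{x\in F}k_x$ is a compact operator on $\cH_1$.
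Hence $\varpi(R_F)\prod_{x\in F}e_x=0$, and so $\varpi(R_F)z_\emptyset=0$.
Since $F$ is arbitrary, $z_\emptyset=0$. It follows that
\begin{equation}
\Theta(f)\coloneqq\sum_{F\neq\emptyset}\Big(\frac1{\#F}\sum_{x\in F}f(x)\Big)z_F
\end{equation}
is unital on $r\cV_1$.
It satisfies \eqref{eq:Covariant}, because $u(n,1)$ commutes with $z_F$ and $u(w,w)$ conjugates $z_F$ to $z_{\kappa(w)F}$.

\emph{Step 4: the subspace $p\cV$.}
Steps 2 and 3 give a covariant mean $\Theta_1$ for $\Lambda_1$ on $\cV_1$.
For $g\in G$, choose $(v,w)$ with $\kappa(v)\kappa(w)^{-1}=g$, and let $\Theta(f)$ act on $\varpi(P_g)\cV=u(v,w)\cV_1$ by
\begin{equation}
u(v,w)\,\Theta_1(\kappa(v)^{-1}f)\,u(v,w)^*.
\end{equation}
Two choices of $(v,w)$ differ on the right by an element of $\Lambda_1$, so they give the same operator.
This defines a covariant mean for $W\times W$ on $p\cV$. Adding the one from Step 1 completes the proof.
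\end{proof}

Let $\lambda$ be the left regular representation of $G$. Define
\begin{equation}
\Delta:C\to C\otimes_{\min}C^*_r(G),\qquad\Delta(\gamma\otimes d)\coloneqq(\gamma\otimes d)\otimes\lambda_{\kappa(\gamma)},
\end{equation}
and set $J\coloneqq\ker\Delta$.

\begin{prop}\label{prop:Compact}
We have $\pi(J)\subseteq\cK(\cH)$.
\end{prop}

\begin{proof}
Choose a unital representation $\varpi:\cB(\cH)\to\cB(\cV)$ with kernel $\cK(\cH)$, and let $u$ and $\Theta$ be as in Lemma~\ref{lem:Mean}.
Given a finite set $\mathcal F\subset G$ and $\epsilon>0$, take $(a_t)$ from Theorem~\ref{thm:Biexact}(i), and define an isometry
\begin{equation}
V:\cV\to\cV\otimes\ell^2(G),\qquad V\xi\coloneqq\sum_t\Theta(a_t)^{1/2}\xi\otimes\delta_t.
\end{equation}
Let $(v,w)\in W\times W$ with $s\coloneqq\kappa(v)\in\mathcal F$. Since the values of $\Theta$ commute,
\begin{equation}
\begin{split}
\|(u(v,w)\otimes\lambda_s)V-Vu(v,w)\|^2
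&=\Big\|\sum_t\big(\Theta(sa_t)^{1/2}-\Theta(a_{st})^{1/2}\big)^2\Big\|\\
&\leq\Big\|\sum_t|\Theta(sa_t-a_{st})|\Big\|\\
&\leq\Big\|\Theta\Big(\sum_t|sa_t-a_{st}|\Big)\Big\|<\epsilon.
\end{split}
\end{equation}
The elements $\gamma\otimes\pi_r(\gamma')$ span a dense subspace of $C$.
So for each $c\in C$, the operator $\varpi(\pi(c))$ is a norm limit of operators $V^*\,((\varpi\circ\pi)\otimes\id)(\Delta(c))\,V$.
In particular, it vanishes when $c\in J$.
\end{proof}

We can now complete the proof of Theorem~\ref{thm:IntroProjection}, along the lines of \cite{Sk}.

\begin{thm}\label{thm:Projection}
The projection $q$ lies in $I_D(C^*(\Gamma))$, and $[q]$ has infinite order in $K_0(C^*(\Gamma)\otimes D)$.
\end{thm}

\begin{proof}
The first assertion is Proposition~\ref{prop:InKernel}.

As $G$ is infinite, the tensor product of $\lambda\circ\kappa$ with any unitary representation of $\Gamma$ has no non-zero invariant vector.
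Hence $\Delta(q)=0$, that is, $q\in J$.
By Proposition~\ref{prop:Compact}, $\pi$ induces a homomorphism $K_0(J)\to K_0(\cK(\cH))=\mathbb Z$.
It sends $[q]$ to the rank of $\pi(q)$, which is non-zero.
So $[q]$ has infinite order in $K_0(J)$.

By \cite[Theorem 4.1]{PR}, $C$ is a full twisted crossed product by $G$.
Its degree $g$ subspace is the closed span of the elements $\gamma\otimes d$ with $\kappa(\gamma)=g$.
The stabilization trick \cite[Theorem 3.4]{PR} gives a separable $G$-$C^*$-algebra $B$ and a degree-preserving isomorphism $C\otimes\cK\cong B\rtimes G$.
It carries $J\otimes\cK$ onto the kernel of the map
\begin{equation}
B\rtimes G\to(B\rtimes G)\otimes_{\min}C^*_r(G),\qquad bg\mapsto bg\otimes\lambda_g.
\end{equation}
By Fell's absorption principle, this is the kernel of $B\rtimes G\to B\rtimes_rG$.
Theorem~\ref{thm:Lafforgue} now shows that $K_1(C)\to K_1(C/J)$ is surjective.
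By the six-term exact sequence, $K_0(J)\to K_0(C)$ is injective.
\end{proof}

\begin{cor}\label{cor:NotQWEP}
The identity of $C^*(\Gamma)$ does not factor in $E$-theory through a separable QWEP $C^*$-algebra.
In particular, $C^*(\Gamma)$ is neither $E$-equivalent nor $KK$-equivalent to such an algebra.
\end{cor}

\begin{proof}
Let $B$ be separable and QWEP, and let $\alpha\in E(C^*(\Gamma),B)$.
Proposition~\ref{prop:Kill}, with $Z=\mathbb C$, gives $(\alpha\otimes\id_D)_*[q]=0$.
Since $[q]\neq0$, the class $\alpha$ has no left inverse.
Finally, a $KK$-equivalence induces an $E$-equivalence.
\end{proof}

\section{Non-rigidity of $E$-theory}

We finish by moving the class of $q$ to a finite stage of a shape system.

\begin{thm}\label{thm:Main}
Let $\Gamma$ be an infinite torsion-free hyperbolic group with property (T), and write $A\coloneqq C_0(\mathbb R^2)\otimes\cK\otimes C^*(\Gamma)$ as $\varinjlim A_n$ according to Theorem~\ref{thm:BD}.
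For all sufficiently large $n$, the compact morphism $f_n:A_n\to A$ is not of trace class.
In particular, $\Es$ is not rigid.
\end{thm}

\begin{proof}
Take $D$ and $q$ from Theorem~\ref{thm:Projection}.
By Lemma~\ref{lem:ExtraFactor}, $z\mapsto z\otimes q$ is a $^*$-homomorphism $C_0(\mathbb R^2)\otimes\cK\to I_D(A)$.
Let $y\in K_0(I_D(A))$ be the image of the Bott generator.
Under Bott periodicity, $(\iota_A)_*y$ corresponds to $[q]\in K_0(C^*(\Gamma)\otimes D)$, so it is non-zero.

By Corollary~\ref{cor:Continuous} and the continuity of $K_0$, for all large $n$ the class $y$ is the image of some $y_n\in K_0(I_D(A_n))$. Then
\begin{equation}
\big((f_n\otimes\id_D)\circ\iota_{A_n}\big)_*y_n=(\iota_A)_*y\neq0.
\end{equation}
By Corollary~\ref{cor:TraceClass}, $f_n$ is not of trace class.
\end{proof}

\begin{cor}
For $\Gamma$ as above, $C^*(\Gamma)$ is not a sequential colimit of dualizable objects of $\Es$.
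\end{cor}

\begin{proof}
Otherwise the same would hold for $A$, and each compact morphism $f_n$ would factor through a dualizable object.
The identity of a dualizable object is of trace class, and trace-class morphisms form a two-sided ideal.
This contradicts Theorem~\ref{thm:Main}.
\end{proof}

\begin{cor}\label{cor:Equivariant}
For every countable discrete group $\Lambda$, the equivariant category $\Es^\Lambda$ has a compact morphism which is not of trace class. In particular, it is not rigid.
\end{cor}

\begin{proof}
Induction $\mathrm{Ind}:\Es\to\Es^\Lambda$ has the restriction functor $\mathrm{Res}$ as a right adjoint, and $\mathrm{Res}$ preserves countable colimits \cite[Example 1.4]{BD}.
Hence $\mathrm{Ind}(f_n)$ is compact.
Suppose that it is of trace class.
As $\mathrm{Res}$ is symmetric monoidal, $\mathrm{Res}\,\mathrm{Ind}(f_n)=\id_{c_0(\Lambda)}\otimes f_n$ is then of trace class, and so is its retract $f_n$.
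For large $n$, this contradicts Theorem~\ref{thm:Main}.
\end{proof}

\begin{rem}
We do not decide whether $\Es$ is compactly generated.
If it is, then $f_n$ factors through a compact object, and for large $n$ Theorem~\ref{thm:Main} shows that this object is not dualizable.
\end{rem}

\end{document}
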